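\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{coro}[intro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\def\un{\mathbf 1}
\def\R{\mathbb R}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cC{\mathcal C}
\def\bh{\mathbf h}
\def\be{\mathbf e}

\begin{document}
\title[The range of the Riesz transform]{The range of boundedness of the Riesz transform under quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

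\begin{abstract}
We give necessary and sufficient conditions for the $L^p$-boundedness, $p>2$, of the Riesz transform on a manifold whose Ricci curvature has a quadratically decaying lower bound. In the doubling case the conditions are the Gaussian upper bound, which turns out to be necessary, and a single integral test. We also give criteria that need no volume hypothesis, and we find the exact range for connected sums with ends of different volume growth, parabolic or not.
\\ \\
R\'ESUM\'E: Nous caract\'erisons les exposants $p>2$ pour lesquels la transform\'ee de Riesz est born\'ee sur $L^p$, sous une minoration quadratique de la courbure de Ricci. Pour les sommes connexes, l'obstruction cr\'e\'ee par le recollement se lit sur le volume des bouts.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M^n,g)$, $n\ge2$, be a connected complete Riemannian manifold of infinite volume and let $\Delta=d^*d$. The Riesz transform $\cR=d\Delta^{-1/2}$ is an isometry from $L^2(M)$ into $L^2(T^*M)$. A question going back to R. Strichartz \cite{Str} is to find the exponents $p$ for which
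\begin{equation}\tag{R${}_p$}
\|\cR f\|_p\le C\|f\|_p\quad\text{for all } f\in L^2\cap L^p .
\end{equation}
If $\ricci\ge0$, then (R${}_p$) holds for all $p\in(1,\infty)$ by a theorem of D. Bakry \cite{Ba}. For $p\le2$, R. Chen, R. Jiang, B. Li and H-Q. Li have recently proved a conjecture of T. Coulhon and X-T. Duong:
\begin{thm}[\cite{CJLL}] For $1<p\le2$, (R${}_p$) holds on every complete non-compact manifold.
\end{thm}
Our proofs do not use this result, but it leaves only the case $p>2$. \emph{In the whole paper, $2<p<\infty$ and $q=p/(p-1)$.}

We fix $o\in M$ and set $r(x)=d(o,x)$, $\rho=1+r$ and $V(R)=\vol B(o,R)$. We always assume the quadratic decay condition
\begin{equation}\tag{QD}\ricci\ge-\kappa^2\rho^{-2}g .\end{equation}
Under (QD), the volume doubling property is equivalent to (see \cite{GS})
\begin{equation}\tag{VC} V(R)\le C\vol B(x,R/2)\quad\text{for } R\ge1,\ x\in\partial B(o,R).\end{equation}
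We will also meet the reverse doubling condition and the upper bound for the heat kernel:
\begin{gather}
V(R)\ge c\,(R/s)^\nu\, V(s)\quad\text{for } R\ge s\ge1,\tag{RD${}_\nu$}\\
e^{-t\Delta}(x,x)\le C/\vol B(x,\sqrt t)\quad\text{for } t>0,\ x\in M.\tag{DUE}
\end{gather}
Our starting point is a theorem of G. Carron.
\begin{thm}[{\cite[Theorem A]{Ca}, \cite{Ji}}]\label{carron}
The conditions (QD), (VC), (DUE) and (RD${}_\nu$) imply (R${}_p$) for $p<\nu$.
\end{thm}
In \cite{Ca}, (DUE) is deduced from a connectedness hypothesis called (RCE); the above form is due to R. Jiang. D. He \cite{He1} added a restricted weak type estimate at $p=\nu$. Theorem \ref{carron} is sharp on $\R^n\#\R^n$ \cite{CCH}, but in general it does not give the true range. Characterizations of (R${}_p$) are known on doubling manifolds with the scale invariant Poincar\'e inequality \cite{ACDH,CJKS}. When the Poincar\'e inequality holds only in the ends, Jiang \cite{Ji} has given one that assumes doubling and (DUE), and that excludes the exponents between the lower and upper dimensions of $M$. Without doubling, the range is known for ends of the form $\R^{n_i}\times(\text{compact})$ \cite{HS2,HNS}. He \cite{He2} has also shown that (QD) alone gives $\|df\|_p\le C(\|\Delta^{1/2}f\|_p+\|f/\rho\|_p)$.

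Our first result gives the whole range, endpoint included, with no hypothesis of connectedness, of reverse doubling or on the heat kernel. It involves the anchored spectral condition on the first Dirichlet eigenvalue
\begin{equation}\tag{AS}\lambda_1^D(B(o,R))\ge cR^{-2}\quad\text{for }R\ge1,\end{equation}
and the best constant in the gradient estimate for harmonic functions,
$$\Gamma(x,t)=\sup\big\{|dh(x)|:\ \Delta h=0\text{ and }|h|\le1\text{ on }B(o,t)\big\}.$$

\begin{theo}\label{A}
Assume (QD) and (VC). Then (R${}_p$) holds if and only if (AS) holds and
\begin{equation}\tag{I${}_p$}
\sup_{R\ge1}\ \int_{B(o,R)}\left(\int_{2R}^\infty\Gamma(x,t)^{q}\Big(\frac t{V(t)}\Big)^{q-1}dt\right)^{p-1}dx<\infty .
\end{equation}
Moreover, (AS) is equivalent to (DUE).
\end{theo}

Upper and lower bounds for $\Gamma$ now give positive and negative results.
\begin{coro}\label{B} Assume (QD) and (VC).
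\begin{enumerate}[i)]
\item If (R${}_p$) holds for one $p>2$, then (DUE) holds.
\item Assume (AS), (RD${}_\nu$), and $\Gamma(x,t)\le C\rho(x)^{a-1}t^{-a}$ for some $a\in[0,1]$ and all $t\ge2\max(1,r(x))$. Then (R${}_p$) holds when $(1-a)p<\nu$.
\item If (R${}_p$) holds and $h$ is a non-constant harmonic function on $M$, then
$$\int^\infty\Big(\sup_{B(o,t)}|h|\Big)^{-q}\Big(\frac t{V(t)}\Big)^{q-1}dt<\infty .$$
\end{enumerate}
\end{coro}
The bound in ii) always holds with $a=0$, and this case is Theorem \ref{carron}. The case $a>0$ contains \cite[Theorem D]{Ca}, and iii) contains \cite[Proposition E]{Ca}.

Theorem \ref{A} comes from a result in which (VC) is dropped as well, so that $M$ may be non-doubling and may have infinitely many ends. Let $B_k=B(o,2^k)$.
\begin{theo}\label{C} Assume only (QD).
\begin{enumerate}[i)]
\item (R${}_p$) holds if and only if all finite sequences $u_k\in\cC^\infty(B_k)$, $k\ge1$, satisfy
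\begin{equation}\tag{E${}_p$}
\Big\|\sum_k\un_{B_{k-1}}du_k\Big\|_p\le C\Big\|\Big(\sum_k\un_{B_k}\big(4^{-k}u_k^2+4^k(\Delta u_k)^2\big)\Big)^{1/2}\Big\|_p .
\end{equation}
\item If (AS) holds, then (R${}_p$) holds if and only if all finite sequences of harmonic functions $h_k\colon B_k\to\R$, $k\ge1$, satisfy
\begin{equation}\tag{H${}_p$}
\Big\|\sum_k\un_{B_{k-1}}dh_k\Big\|_p^p\le C\sum_k2^{-kp}\int_{B_k}|h_k|^p .
\end{equation}
\end{enumerate}
\end{theo}
With only one term, (H${}_p$) is a reverse H\"older inequality of the kind used in \cite{CJKS,Ji}. That inequality does not imply (R${}_p$) in our setting (Remark \ref{onescale}).

Cones show that the range cannot be read from the volume growth alone. However, the effect of a connected sum can. Let $M=M_1\#\dots\#M_N$, $N\ge2$: outside a compact set, $M$ is isometric to the disjoint union of the complements of compact sets in the $M_i$. Let $V_i(t)=\vol B(o_i,t)$ be the volume function of $M_i$. For $t\ge2$ we define
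$$H_i(t)=\int_1^t\frac{s\,ds}{V_i(s)},\qquad c_{ij}=\frac{H_i^{-1}H_j^{-1}}{\sum_mH_m^{-1}}\ \ (i\ne j),\qquad c_{ii}=\sum_{j\ne i}c_{ij}.$$
\begin{theo}\label{D}
Assume that each $M_i$ satisfies (QD), (VC) and (AS). Then (R${}_p$) holds on $M$ if and only if it holds on each $M_i$ and, for all $i,j$,
\begin{equation}\tag{V${}_p$}
\sup_{R\ge2}\left(\int_1^R\Big(\frac t{V_j(t)}\Big)^{p-1}dt\right)\left(\int_R^\infty c_{ij}(t)^q\Big(\frac t{V_i(t)}\Big)^{q-1}dt\right)^{p-1}<\infty .
\end{equation}
\end{theo}
For this class of manifolds, this settles the gluing problem raised in \cite{CCH}. Sufficient conditions were given in \cite{Ca2,De} under a Sobolev inequality, and in \cite{Ji} when the sum is doubling.
\begin{coro}\label{E} In the setting of Theorem \ref{D}, assume that each $M_i$ satisfies (R${}_p$).
\begin{enumerate}[i)]
\item If all the $H_i$ are bounded, then (R${}_p$) holds on $M$ if and only if $\int_1^\infty(t/V_i(t))^{1/(p-1)}dt<\infty$ for every $i$.
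\item If $V_i(t)\simeq t^{\nu_i}$ for $t\ge1$, with $\nu_1\le\dots\le\nu_N$, then (R${}_p$) holds on $M$ if and only if $p<\min_{i<N}p(\nu_i)$, where
$$p(\nu)=\infty\ \ (\nu\le1),\qquad p(\nu)=\frac\nu{\nu-1}\ \ (1<\nu\le2),\qquad p(\nu)=\nu\ \ (\nu\ge2).$$
\end{enumerate}
\end{coro}

Section 2 collects local estimates. Theorem \ref{C} is proved in sections 3 and 4; as in \cite{Ca}, we separate a diagonal part from a long to short range part. In section 5 we turn (H${}_p$) into a scalar test similar to B. Muckenhoupt's test for Hardy's inequality \cite{Mu}. The point there is that cancellations between scales cannot help. Section 6 shows that (AS) is necessary and completes the proof of Theorem \ref{A}. Section 7 treats connected sums. We end with examples and open questions.

\section{Local analysis under quadratic decay of the Ricci curvature}
\subsection{Setting} Functions are real valued. The constants in $\lesssim$ and $\simeq$ depend only on the manifolds and on $p$. We put $B_k=\emptyset$ for $k<0$, and
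$$A_k=B_k\setminus B_{k-1},\qquad A_k^*=A_{k-1}\cup A_k\cup A_{k+1},\qquad [u]_k=2^{-k}\|u\|_{L^p(B_k)}.$$
The mean of $f$ over a set $B$ is $f_B$. Finally $W_x=B(x,\rho(x)/100)$ and $v(x)=\vol W_x$.

\subsection{Admissible balls} A ball $B(x,s)$ is \emph{admissible} if $s\le\rho(x)/10$. On $B(x,\rho(x)/2)$ we have $\ricci\ge-4\kappa^2\rho(x)^{-2}g$. By the Bishop--Gromov theorem, admissible balls are uniformly doubling, they satisfy $\vol B(x,s)\gtrsim(s/\rho(x))^nv(x)$, and $v\simeq v(x)$ on them. They also satisfy the scale invariant $L^1$ and $L^2$ Poincar\'e inequalities \cite{Bu,SC}. If $h$ is harmonic on an admissible ball $B=B(x,s)$, the mean value inequality \cite{LS} and the Cheng--Yau estimate \cite{CY} give
\begin{equation}\label{mv}
|h(x)|+s|dh(x)|\lesssim|h|_B,\qquad|dh(x)|\lesssim|dh|_B .
\end{equation}
The second inequality is the first one applied to $h-h_B$.

\subsection{A covering} Choose a maximal family $(x_\alpha)$ such that the balls $\frac1{10}W_{x_\alpha}$ are disjoint. We write $W_\alpha,\rho_\alpha,v_\alpha$ for $W_{x_\alpha},\rho(x_\alpha),v(x_\alpha)$. The balls $\frac12W_\alpha$ cover $M$ and the balls $10W_\alpha$ have bounded overlap. The cut-off functions of \cite[Theorem 6.33]{ChCo} give a partition of unity $\xi_\alpha\in\cC_0^\infty(W_\alpha)$ such that
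$$\xi_\alpha\gtrsim1\text{ on }\tfrac12W_\alpha,\qquad\rho_\alpha|d\xi_\alpha|+\rho_\alpha^2|\Delta\xi_\alpha|\lesssim1.$$
Let $\chi_k$ be the sum of the $\xi_\alpha$ for which $W_\alpha$ meets $B_k$. Then $\chi_k=1$ on $B_k$, $\supp\chi_k\subset B(o,\frac{11}{10}2^k)$ and $2^k|d\chi_k|+4^k|\Delta\chi_k|\lesssim1$. We put $Z_k=\supp\chi_k\setminus B_k$. A ball $W_x$ that meets $Z_k$ lies in $A_k\cup A_{k+1}$, and one that meets $A_k$ lies in $A_k^*$.

We say that $M$ has the \emph{bounded covering property} (BC) if the number of $W_\alpha$ meeting $A_k$ is bounded independently of $k$. In that case
\begin{equation}\label{bc}\int_{A_k}\frac{dx}{v(x)}\lesssim1 .\end{equation}
If (VC) holds, then $M$ is doubling and $v(x)\simeq V(\rho(x))$, so (BC) holds. In this case (RD${}_\nu$) also holds for some $\nu>0$ \cite{GS}.

\subsection{The heat semigroup} Let $P_t=e^{-t\Delta}$ and $f^*=\sup_{t>0}P_t|f|$. The following facts hold on $L^s$, $1<s<\infty$, for every symmetric sub-Markovian semigroup, with constants independent of the semigroup \cite{St,Co}:
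\begin{itemize}
\item $\|f^*\|_s\lesssim\|f\|_s$, and $P_t$ is a bounded analytic semigroup;
\item $\|m(\Delta)\|_{s\to s}\lesssim\sup|m|$ if $m$ is bounded and holomorphic on the sector $|\arg z|<3\pi/4$.
\end{itemize}
If $\psi$ is holomorphic on this sector and $|\psi(z)|\lesssim\min(|z|,|z|^{-1})^{1/2}$, then Khintchine's inequality and duality give
\begin{equation}\label{sq}
\begin{split}
\Big\|\Big(\sum_k|\psi(4^k\Delta)f|^2\Big)^{1/2}\Big\|_p&\lesssim\|f\|_p,\\
\Big\|\sum_k\psi(4^k\Delta)F_k\Big\|_p&\lesssim\Big\|\Big(\sum_kF_k^2\Big)^{1/2}\Big\|_p .
\end{split}
\end{equation}

Let $s=\frac1{100}\min(\sqrt t,\rho(x))$ and $t'=t+\min(t,\rho(x)^2)$. By \cite[Theorem 1.1]{SZ}, a positive solution $w$ of the heat equation satisfies $s|dw|(t,x)\lesssim\sup w$, where the supremum is over $[t-s^2,t]\times B(x,s)$. By the local Harnack inequality \cite{LY}, this supremum is at most $Cw(t',x)$. Hence
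\begin{equation}\label{grad}
|dP_tf|(x)\lesssim\big(t^{-1/2}+\rho(x)^{-1}\big)P_{t'}|f|(x),\qquad t\le t'\le2t.
\end{equation}
Integrating in $t$, we get for every $s>0$
\begin{equation}\label{res}
|d(1+s^2\Delta)^{-1}f|\lesssim(s^{-1}+\rho^{-1})f^* .
\end{equation}

\begin{lem}\label{ell}
Let $(X,X')$ be $(A_k,A_k^*)$ or $(Z_k,A_k\cup A_{k+1})$. Then
$$\|du\|_{L^p(X)}\lesssim2^{-k}\|u\|_{L^p(X')}+2^k\|\Delta u\|_{L^p(X')}.$$
\end{lem}
\begin{proof} It is enough to treat the pair $(\frac12W_\alpha,W_\alpha)$, with $s=\rho_\alpha$ in place of $2^k$. Let $F=\un_{W_\alpha}(1+s^2\Delta)u$ and $w=(1+s^2\Delta)^{-1}F$. By \eqref{res}, $\|w\|_p+s\|dw\|_{L^p(W_\alpha)}\lesssim\|F\|_p$. The function $(u-w)(x)\cos(\tau/s)$ is harmonic on $W_\alpha\times\R$. So \eqref{mv}, used in $M\times\R$, gives $s|d(u-w)|\lesssim|u-w|_{W_\alpha}$ on $\frac12W_\alpha$.
\end{proof}

\section{From the Riesz transform to an elliptic inequality}
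In this section we assume only (QD). We put $\psi(z)=z^{1/2}/(1+z)$ and $T_k=2^k\psi(4^k\Delta)$. Then $dT_kf=\cR\,4^k\Delta(1+4^k\Delta)^{-1}f$, which tends to $\cR f$ in $L^2$ as $k\to\infty$.

\subsection{The diagonal part} The next lemma is close to \cite[Proposition 4.2]{Ca} and \cite[Theorem A]{He2}. We derive it from Bakry's theorem by a time change; for the effect of time changes on curvature, see \cite{Stu}.
\begin{lem}\label{loc}
Let $j\ge0$, $s=2^{j+1}$ and $Q_s=s(1+s^2\Delta)^{-1/2}$. Then $\|dQ_sf\|_{L^p(A_j)}\lesssim\|f\|_p$.
\end{lem}
\begin{proof}
If $j\le1$, let $\eta=\varphi=1$. Otherwise let $m=j-2$ and
$$\eta=1-\chi_m,\qquad\varphi=2^{-m}\Big(1+\sum_{0\le i<m}2^i(1-\chi_i)\Big).$$
Then $\eta=1$ near $A_j$ and $\varphi=1$ near $\supp\eta$. Moreover
$$0<\varphi\le1,\qquad\varphi\lesssim\rho/s,\qquad|d\varphi|\lesssim s^{-1},\qquad\varphi|\Delta\varphi|\lesssim s^{-2}.$$
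The operator $L=\varphi^2\Delta$ is the weighted Laplacian of the complete metric $\varphi^{-2}g$ and of the measure $\mu=\varphi^{-2}\vol$. By the Bochner formula, its iterated carr\'e du champ at $u$ is
\begin{multline*}
\varphi^4\big(|\nabla du|^2+\ricci(du,du)\big)-\tfrac12\varphi^2|du|^2\Delta\varphi^2\\
+\varphi^2\langle d\varphi^2,d|du|^2\rangle+\varphi^2\Delta u\,\langle du,d\varphi^2\rangle .
\end{multline*}
This is at least
$$\varphi^4|\nabla du|^2-Cs^{-1}\varphi^3|\nabla du||du|-Cs^{-2}\varphi^2|du|^2\ge-C's^{-2}\varphi^2|du|^2.$$
So the Bakry--\'Emery curvature of $L$ is at least $-C's^{-2}$, and \cite[Theorem 4.1]{Ba} gives
\begin{equation}\label{bakry}\|\varphi\,du\|_{L^p(\mu)}\lesssim s^{-1}\|(1+s^2L)^{1/2}u\|_{L^p(\mu)}.\end{equation}

Consider the operators $(1+s^2L)^z\,\eta\,(1+s^2\Delta)^{-z}$ from $L^p(\vol)$ to $L^p(\mu)$. For $z=0$ we have a contraction. For $z=1$ and $u=(1+s^2\Delta)^{-1}f$, the image of $f$ is $\eta f+s^2u\Delta\eta-2s^2\langle d\eta,du\rangle$, whose norm is $\lesssim\|f\|_p$ by \eqref{res}. The imaginary powers of $1+s^2L$ and $1+s^2\Delta$ are bounded, with at most exponential growth. Stein's interpolation theorem then gives a uniform bound for $z=1/2$. It remains to apply \eqref{bakry} to $\eta Q_sf$.
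\end{proof}

\begin{prop}\label{diag} We have $\sum_{j\ge0}\|dT_{j+1}f\|^p_{L^p(A_j)}\lesssim\|f\|_p^p$.
\end{prop}
\begin{proof}
The functions $\psi(z)$ and $(1+z)^{-1/2}$ are the Laplace transforms of
$$a(t)=(\pi t)^{-1/2}-\int_0^te^{\tau-t}(\pi\tau)^{-1/2}d\tau\quad\text{and}\quad b(t)=e^{-t}(\pi t)^{-1/2},$$
and $|a(t)-b(t)|\lesssim\min(t^{1/2},t^{-3/2})$. Let $s=2^{j+1}$. By \eqref{grad}, we have on $A_j$
$$|d(T_{j+1}-Q_s)f|\lesssim f^*\int_0^\infty|a(t)-b(t)|(t^{-1/2}+1)\,dt\lesssim f^* .$$
Write $f=f'+f''$ with $f'=\un_{A_j^*}f$. The function $\zeta=\chi_j-\chi_{j-2}$ satisfies $\un_{A_j}\le\zeta\le\un_{A_j^*}$. So on $A_j$,
$$P_\tau\un_{M\setminus A_j^*}\le\zeta-P_\tau\zeta\le\tau\|\Delta\zeta\|_\infty\lesssim\tau/s^2.$$
The Cauchy--Schwarz inequality gives $P_\tau|f''|\lesssim(\sqrt\tau/s)\sqrt{(f^2)^*}$ on $A_j$. By \eqref{grad} again, we have there
$$|dQ_sf''|\lesssim\sqrt{(f^2)^*}\int_0^\infty b(t)(1+t^{1/2})\,dt\lesssim\sqrt{(f^2)^*}.$$
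Using Lemma \ref{loc} for $f'$, we obtain
$$\|dT_{j+1}f\|_{L^p(A_j)}\lesssim\|f\|_{L^p(A_j^*)}+\big\|f^*+\sqrt{(f^2)^*}\big\|_{L^p(A_j)}.$$
Since $p/2>1$, the maximal theorem ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{C} i)} Let $\cS$ denote the square function on the right of (E${}_p$).

Assume (E${}_p$). For $f\in\cC_0^\infty(M)$, the functions $u_k=(T_{k+1}-T_k)f$ are smooth. We have $2^{-k}u_k=\psi_1(4^k\Delta)f$ and $2^k\Delta u_k=\psi_2(4^k\Delta)f$, where
$$\psi_1(z)=\frac{3z^{1/2}}{(1+z)(1+4z)},\qquad\psi_2(z)=z\psi_1(z).$$
So $\|\cS\|_p\lesssim\|f\|_p$ by \eqref{sq}. On $B_{l-1}$ we have
$$dT_lf=\sum_{j\ge0}\un_{A_j}dT_{j+1}f+\sum_{1\le k<l}\un_{B_{k-1}}du_k .$$
Proposition \ref{diag} and (E${}_p$) give $\|dT_lf\|_{L^p(B_{l-1})}\lesssim\|f\|_p$. Letting $l\to\infty$, we get (R${}_p$).

Conversely, assume (R${}_p$) and let $(u_k)$ be given. Put
$$w=\sum_k\chi_{k-1}u_k\in\cC_0^\infty(M),\qquad F_k=2^{-k}(1+4^k\Delta)(\chi_{k-1}u_k).$$
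Then $\Delta^{1/2}w=\sum_k\psi(4^k\Delta)F_k$. The sets $Z_k$ are disjoint, hence
$$\Big(\sum_kF_k^2\Big)^{1/2}+\Big|dw-\sum_k\un_{B_{k-1}}du_k\Big|\lesssim\cS+\sum_k\un_{Z_{k-1}}|du_k| .$$
By Lemma \ref{ell}, $\|du_k\|_{L^p(Z_{k-1})}\lesssim\|\cS\|_{L^p(A_{k-1}\cup A_k)}$. So the right hand side has $L^p$ norm $\lesssim\|\cS\|_p$. Now (R${}_p$) and \eqref{sq} give $\|dw\|_p\lesssim\|\cS\|_p$, and (E${}_p$) follows.\qed

\section{Reduction to harmonic functions}
In this section we assume (QD) and (AS). Let $G_k$ be the Dirichlet Green operator of $B_k$. The Dirichlet heat semigroup of $B_k$ is a contraction on $L^1$ and $L^\infty$, and has norm at most $e^{-ct4^{-k}}$ on $L^2$. Interpolating and integrating in $t$, we get
\begin{equation}\label{green}\|G_k\|_{s\to s}\le C_s4^k\quad\text{for }1<s<\infty.\end{equation}

\subsection{Decay towards the origin} The following hole filling argument takes the place of reverse doubling.
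\begin{lem}\label{hole} There is $\delta\in(0,1)$ such that, for $k\ge1$ and $0\le j\le k$:
\begin{enumerate}[i)]
\item $\|u\|_{L^2(B_j)}\lesssim2^{-\delta(k-j)}2^k\|du\|_2$ for $u\in W_0^{1,2}(B_k)$;
\item $\|G_k\un_{B_j}\|_{p\to p}\lesssim2^{-\delta(k-j)}4^k$;
\item $\|h\|_{L^p(B_j)}\lesssim2^{-\delta(k-j)}\|h\|_{L^p(A_k)}$ for $h$ harmonic on $B_k$.
\end{enumerate}
\end{lem}
\begin{proof} The value of $\delta$ may decrease along the proof. Let $I_j=\int_{B_j}u^2$. Applying (AS) to $\chi_ju$ gives $I_j\le C(I_{j+1}-I_j)+C4^j\|du\|_2^2$. So
$$I_j\le\theta I_{j+1}+4^j\|du\|_2^2$$
for some fixed $\theta\in[\frac12,1)$. We iterate and use $I_k\lesssim4^k\|du\|_2^2$. This gives $I_j\lesssim\theta^{k-j}4^k\|du\|_2^2$, which is i).

Since $\|dG_kF\|_2\lesssim2^k\|F\|_2$, i) bounds $\un_{B_j}G_k$ on $L^2$, and hence its adjoint. Interpolation with \eqref{green} for $s=2p$ gives ii).

Finally, $u=|h|^{p/2}$ is subharmonic, so $\|d(\chi_{k-1}u)\|_2\le\|u\,d\chi_{k-1}\|_2$. Applying i) to $\chi_{k-1}u$ gives iii) for $j<k$. The case $j=k$ follows from the case $j=k-1$.
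\end{proof}

\subsection{Proof of Theorem \ref{C} ii)} We show that (E${}_p$) and (H${}_p$) are equivalent. If the $u_k=h_k$ are harmonic, Lemma \ref{hole} iii) gives
$$\|\cS\|_{L^p(A_j)}\lesssim\sum_{k\ge j}2^{-\delta(k-j)}[h_k]_k.$$
By Young's inequality, (E${}_p$) implies (H${}_p$).

Assume (H${}_p$), and let $(u_k)$ be a finite sequence with $\cS\in L^p$. On $B_k$ we define
$$U_k=\sum_{i\ge k}u_i,\qquad w_k=G_k\Delta U_k,\qquad h_k=u_k-w_k+w_{k+1}.$$
Each $h_k$ is harmonic on $B_k$, and $U_k=w_k+\sum_{i\ge k}h_i$ there. Using this with $k=j+1$ on $A_j$, we get
\begin{equation}\label{dec}
\sum_k\un_{B_{k-1}}du_k=\sum_j\un_{A_j}dw_{j+1}+\sum_k\un_{B_{k-1}}dh_k .
\end{equation}
We have $|\Delta U_k|\lesssim2^{-k}\cS$ on $B_k$. So Lemma \ref{hole} ii) gives
$$[w_k]_k\lesssim\sum_{j\le k}2^{-\delta(k-j)}\|\cS\|_{L^p(A_j)},\quad\text{hence}\quad\sum_k[w_k]_k^p\lesssim\|\cS\|_p^p.$$
By Lemma \ref{hole} iii) with $j=k$, and by Lemma \ref{ell},
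\begin{align*}
[h_k]_k&\lesssim\|\cS\|_{L^p(A_k)}+[w_k]_k+[w_{k+1}]_{k+1},\\
\|dw_{j+1}\|_{L^p(A_j)}&\lesssim[w_{j+1}]_{j+1}+\|\cS\|_{L^p(A_j^*)}.
\end{align*}
So both sums on the right of \eqref{dec} have $L^p$ norm $\lesssim\|\cS\|_p$.\qed

\section{The integral test}
In this section we assume (QD), (AS) and (BC). For $x\in B_{k-1}$, let
$$\gamma_k(x)=\sup\{|dh(x)|:\ h\text{ harmonic on }B_k,\ [h]_k\le1\}.$$
By \eqref{mv}, $\gamma_k\lesssim2^k\rho^{-1}v^{-1/p}$. So \eqref{bc} gives
\begin{equation}\label{band}\|\gamma_k\|_{L^p(A_j)}\lesssim2^{k-j}\quad\text{for }j<k.\end{equation}
\begin{defi} A sequence $(F_k)$ of non-negative functions is \emph{tame} if, for some integer $L\ge1$,
$$\sup_{s\in\mathbb N}\Big\|\Big(\sum_{k\ge s+L}F_k^q\Big)^{1/q}\Big\|_{L^p(B_s)}<\infty .$$
\end{defi}
Only the values of $F_k$ on $B_{k-L}$, for large $k$, matter. Tameness is preserved by finite sums and by shifts of the index. If $(\gamma_k)$ is tame, then we can take $L=1$. Indeed tameness bounds $\|\gamma_k\|_{L^p(B_{k-L})}$ uniformly, and \eqref{band} then bounds $\|\gamma_k\|_{L^p(B_{k-1})}$.

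\begin{thm}\label{test} Under (QD), (AS) and (BC), (R${}_p$) holds if and only if $(\gamma_k)$ is tame.
\end{thm}
The proof goes through the following consequence of (H${}_p$): uniformly in $s$,
\begin{equation}\tag{K${}_p$}
\Big\|\sum_{k>s}dh_k\Big\|^p_{L^p(B_s)}\lesssim\sum_{k>s}[h_k]_k^p .
\end{equation}

\subsection{Separation of variables}
\begin{lem}\label{sep} Assume (K${}_p$). For every $s$ there are a function $a$ and a sequence $b$ such that $\|a\|_{L^p(B_s)}\lesssim1$, $\|b\|_{\ell^q}\lesssim1$ and
$$\gamma_k(x)\le a(x)\,b_k\quad\text{for }x\in B_s,\ k\ge s+5.$$
\end{lem}
\begin{proof}
Let $E$ be the space of finite sequences $\bh=(h_k)_{k\ge s+5}$, with $h_k\in L^p(B_k)$ harmonic, normed by $\|\bh\|^p=\sum[h_k]_k^p$. We write $\Sigma\bh=\sum_kh_k$. Let $\chi=\chi_{s+2}$, $Z=Z_{s+2}$, and let $I$ be the set of $\alpha$ such that $W_\alpha$ meets $Z$. By (BC), the cardinality of $I$ is bounded. We use the seminorm
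$$\mathcal N(h)=\sum_{\alpha\in I}v_\alpha^{1/p}|dh|_{W_\alpha}.$$
By (K${}_p$), $\mathcal N(\Sigma\bh)\lesssim\|\bh\|$.

\emph{Step 1: the outer variable.} Let $\alpha\in I$ and $y\in W_\alpha$, so that $W_y\subset B_{s+4}$. Given $\bh\in E$, we can choose signs such that $\sum|dh_k(y)|\le n|\sum\pm dh_k(y)|$. By \eqref{mv} and (K${}_p$), this is $\lesssim v_\alpha^{-1/p}\|\bh\|$. Taking the supremum over $\bh$ gives
$$\Big(\sum_{k\ge s+5}\gamma_k(y)^q\Big)^{1/q}\lesssim v_\alpha^{-1/p}.$$
By Minkowski's inequality, $b_{0,k}=\sum_{\alpha\in I}v_\alpha^{1/p}(\gamma_k)_{W_\alpha}$ defines a sequence of $\ell^q$ norm $\lesssim1$. Clearly $\mathcal N(h)\le b_{0,k}[h]_k$ for $h$ harmonic on $B_k$.

\emph{Step 2: the inner variable.} Let $G(x,y)$ be the kernel of $G_{s+3}$, and let $a_0(x)=2^{-s}\|d_xG(x,\cdot)\|_{L^q(Z)}$ for $x\in B_s$. If $y\in Z$, then $W_y\subset B_{s+3}\setminus B_{s+1}$. So \eqref{mv} gives $G(\cdot,y)\lesssim v(y)^{-1}G_{s+3}\un_{W_y}$ on $B_{s+1}$. Using (K${}_p$) with one term, and then \eqref{green}, we get
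$$\|dG(\cdot,y)\|_{L^p(B_s)}\lesssim2^{-s}\|G(\cdot,y)\|_{L^p(B_{s+1})}\lesssim2^sv(y)^{-1/q}.$$
As $q\le p$, Minkowski's inequality and \eqref{bc} give $\|a_0\|_{L^p(B_s)}\lesssim1$.

Let $E_0$ be the subspace of those $\bh\in E$ for which $h=\Sigma\bh$ takes the same value $c$ at all the points $x_\alpha$, $\alpha\in I$. For such $h$, \eqref{mv} gives $2^{-s}|h-c|+|dh|\lesssim|dh|_{W_\alpha}$ on $\frac12W_\alpha$. So $F=\Delta(\chi(h-c))$, which vanishes outside $Z$, satisfies $\|F\|_p\lesssim2^{-s}\mathcal N(h)$. Since $h-c=G_{s+3}F$ on $B_s$, we obtain
\begin{equation}\label{E0}|d\Sigma\bh|\lesssim a_0\,\mathcal N(\Sigma\bh)\quad\text{on }B_s,\text{ for }\bh\in E_0.\end{equation}

\emph{Step 3: the remaining directions.} The forms $\bh\mapsto\Sigma\bh(x_\alpha)-\Sigma\bh(x_\beta)$, $\alpha,\beta\in I$, are continuous: integrate $d\Sigma\bh$ along a path in $B_{s+3}$ and use \eqref{mv} and (K${}_p$). So $E_0$ is closed, and its codimension is bounded. Auerbach's lemma, applied to $E/E_0$, gives a bounded number of vectors $\be_m\in E$ and of linear forms $\lambda_m$, $m\ge1$, such that
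$$\|\be_m\|\le2,\qquad\|\lambda_m\|\le1,\qquad\bh-\sum_m\lambda_m(\bh)\be_m\in E_0\ \text{ for all }\bh\in E.$$
Let $b_{m,k}$ be the norm of the restriction of $\lambda_m$ to the $k$-th summand of $E$. Then $\sum_kb_{m,k}^q\le1$.

Now take for $\bh$ a single function $h$ in position $k$, with $[h]_k\le1$. Applying \eqref{E0} to $\bh-\sum\lambda_m(\bh)\be_m$, we get on $B_s$
$$|dh|\lesssim\Big(a_0+\sum_{m\ge1}|d\Sigma\be_m|\Big)\Big(b_{0,k}+\sum_{m\ge1}b_{m,k}\Big).$$
By (K${}_p$), $\|d\Sigma\be_m\|_{L^p(B_s)}\lesssim1$, and the lemma follows.
\end{proof}

\subsection{A lemma on triangular matrices} The integration along antidiagonals below is borrowed from control theory, where it bounds an impulse response by the nuclear norm of its Hankel operator (see \cite{GCP}).
\begin{lem}\label{tri}
Let $K(j,k)\ge0$ for $0\le j\le k$. Assume that for every $s$ there are $a^s$ and $b^s$ in the unit balls of $\ell^p$ and $\ell^q$ such that $K(j,k)\le a^s_jb^s_k$ whenever $j\le s\le k$. Then the matrix $K$ has norm at most $8$ on $\ell^p$.
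\end{lem}
\begin{proof}
Let $f,e\ge0$ with $\|f\|_{\ell^p}=\|e\|_{\ell^q}=1$, and put $w_j=f_j^p+e_j^q$. Cut $[0,2)$ into consecutive intervals $I_j$ of length $w_j$. Let $F=K(j,k)w_j^{-1/p}w_k^{-1/q}$ on $I_j\times I_k$ for $j\le k$, and $F=0$ elsewhere. Since $e_jf_k\le w_j^{1/q}w_k^{1/p}$,
$$\sum_{j\le k}K(j,k)e_jf_k\le2\iint_{x<y}F(x,y)\,dx\,dy=4\int_0^2\!\!\int_0^\infty F(z-\tau,z+\tau)\,d\tau\,dz .$$
Let $z\in I_s$. Then $F(z-\tau,z+\tau)\le\tilde a(z-\tau)\tilde b(z+\tau)$, where $\tilde a=a^s_jw_j^{-1/p}$ on $I_j$ and $\tilde b=b^s_kw_k^{-1/q}$ on $I_k$. These functions lie in the unit balls of $L^p$ and $L^q$, so the inner integral is at most $1$.
\end{proof}

\subsection{Proof of Theorem \ref{test}} Clearly (H${}_p$) implies (K${}_p$). So does the tameness of $(\gamma_k)$, by H\"older's inequality. Conversely, assume (K${}_p$). Lemma \ref{sep} shows at once that $(\gamma_k)$ is tame. It also shows that a fixed multiple of $K(j,k)=\|\gamma_{k+5}\|_{L^p(A_j)}$ satisfies the hypothesis of Lemma \ref{tri}. With \eqref{band}, the matrix $(\|\gamma_k\|_{L^p(A_j)})_{j<k}$ is therefore bounded on $\ell^p$. This implies (H${}_p$). So the three conditions are equivalent, and we conclude by Theorem \ref{C}.\qed

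\section{Necessity of the spectral condition}
In this section we assume (QD) and (VC).
\subsection{From the Riesz transform to (AS)}
\begin{prop}\label{nec} (R${}_p$) implies (AS).\end{prop}
\begin{proof}
Write $\alpha\sim\beta$ if $W_\alpha$ meets $W_\beta$; then $W_\beta\subset4W_\alpha$. This defines an infinite connected graph of bounded degree. For a finite set $J$ of vertices, let
$$m(J)=\sum_{\alpha\in J}v_\alpha,\qquad b(J)=\sum_{\alpha\in J,\ \beta\notin J,\ \alpha\sim\beta}v_\alpha\rho_\alpha^{-q}.$$
For $R\ge1$, let $I_R$ be the set of $\alpha$ such that $W_\alpha$ meets $B(o,R)$, and let
$$X(R)=1+\frac1{R^2\lambda_1^D(B(o,R))},\qquad Y(R)=\max_{\emptyset\ne J\subset I_R}\frac{m(J)}{R^q\,b(J)}.$$
We will prove that
\begin{equation}\label{XY}X(R)\lesssim1+Y(R)\quad\text{and}\quad Y(R)\lesssim X(16R)^{q/2}.\end{equation}
This is enough. Indeed $b(J)\gtrsim R^{-q}$, so $Y(R)\lesssim V(R)$ and $X$ grows at most polynomially. Since $q/2<1$, iterating \eqref{XY} gives $X(R)\le CX(16^lR)^{(q/2)^l}$ with $C$ independent of $l$ and $R$. Letting $l\to\infty$, we get $X(R)\le C$.

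\emph{First inequality.} We use dyadic truncations, in the manner of V. Maz'ya. Let $u\ge0$ be Lipschitz with compact support in $B(o,R)$, and let $u_\alpha=u_{W_\alpha}$. The Poincar\'e inequality gives
$$\|u\|_2^2\lesssim R^2\|du\|_2^2+\sum_\alpha v_\alpha u_\alpha^2,\qquad\sum_{\alpha\sim\beta}v_\alpha\rho_\alpha^{-2}(u_\alpha-u_\beta)^2\lesssim\|du\|_2^2.$$
For $t>0$, let $J_t=\{\alpha:u_\alpha>t\}\subset I_R$. For $i\in\mathbb Z$, let $l^i_{\alpha\beta}$ be the length of $\{t\in[2^i,2^{i+1}]:u_\beta\le t<u_\alpha\}$, and put
$$\mathcal E_i=\sum_{\alpha\sim\beta}v_\alpha\rho_\alpha^{-2}(l^i_{\alpha\beta})^2,\quad\text{so that}\quad\sum_i\mathcal E_i\lesssim\|du\|_2^2.$$
By (BC) and because $q<2$, we have $\sum_{\alpha\in I_R}\rho_\alpha^{2-q}\lesssim R^{2-q}$. The Cauchy--Schwarz inequality then gives
$$\int_{2^i}^{2^{i+1}}b(J_t)^{1/2}dt\le\sum_{\alpha\sim\beta}l^i_{\alpha\beta}\,(v_\alpha\rho_\alpha^{-q})^{1/2}\lesssim(\mathcal E_iR^{2-q})^{1/2}.$$
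So some $t\in[2^i,2^{i+1}]$ has $b(J_t)\lesssim4^{-i}\mathcal E_iR^{2-q}$, and therefore
$$4^im(J_{2^{i+1}})\le4^im(J_t)\lesssim Y(R)R^2\mathcal E_i.$$
Summing over $i$ gives $\sum v_\alpha u_\alpha^2\lesssim Y(R)R^2\|du\|_2^2$, as required.

\emph{Second inequality.} We adapt M. Ledoux's proof of Buser's inequality \cite{Le}. Let $\emptyset\ne J\subset I_R$ and $f=\sum_{\alpha\in J}\xi_\alpha$. Then $\supp f\subset B(o,2R)$, $\|f\|_q^q\simeq m(J)$ and $\|df\|_q^q\lesssim b(J)$. By duality, (R${}_p$) gives $\|\Delta^{1/2}f\|_q\lesssim\|df\|_q$. By analyticity,
$$\|f-P_tf\|_q\lesssim\sqrt t\,\|df\|_q.$$
Let $\varepsilon>0$ be a small constant, to be fixed below. We can choose $t$ with $t^{q/2}\simeq\varepsilon^qm(J)/b(J)$ and $\|f-P_tf\|_q\le\varepsilon\|f\|_q$. The function $w=(P_tf/\|f\|_q)^{q/2}$ satisfies
$$\int_{B(o,2R)}w^2\ge(1-\varepsilon)^q,\qquad\int_{M\setminus B(o,2R)}w^2\le\varepsilon^q,\qquad\|dw\|_2^2\lesssim\frac1t .$$
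The last bound follows from analyticity and from the identity
$$(q-1)\int F^{q-2}|dF|^2=\int F^{q-1}\Delta F,\qquad F=P_tf,$$
which is obtained by letting $k\to\infty$ in $\int\chi_k\Delta(F^q)=\int F^q\Delta\chi_k$.

Choose $k$ with $4R\le2^k<8R$. The balls $W_\alpha$ that meet $Z_k$ lie outside $B(o,2R)$ and have volume $\simeq V(R)$. So the mean of $w$ on each of them is at most $c=C\varepsilon^{q/2}V(R)^{-1/2}$, and $(w-c)_+\le|w-w_{W_\alpha}|$ on it. By the Poincar\'e inequality, $u=\chi_k(w-c)_+$ satisfies $\|du\|_2^2\lesssim1/t$. It is supported in $B(o,16R)$, and
$$\|u\|_2\ge(1-\varepsilon)^{q/2}-c\,V(2R)^{1/2}\ge\tfrac12$$
once $\varepsilon$ is fixed small enough. Hence $t\lesssim R^2X(16R)$, which is the second inequality in \eqref{XY}.
\end{proof}

\subsection{Proof of Theorem \ref{A}} By Proposition \ref{nec}, we may assume (AS) in the first assertion. If $[h]_k\le1$, then \eqref{mv} gives $|h|\lesssim2^kV(2^k)^{-1/p}$ on $\partial B_{k-1}$, hence on $B_{k-1}$ by the maximum principle. Therefore
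\begin{equation}\label{gG}
\Gamma(x,2^k)\le2^{-k}V(2^k)^{1/p}\gamma_k(x)\lesssim\Gamma(x,2^{k-1}).
\end{equation}
The function $\Gamma$ is non-increasing in $t$, and $V$ is doubling. So for $R=2^s$ the inner integral in (I${}_p$) lies between constant multiples of $\sum_{k\ge s+3}\gamma_k^q$ and $\sum_{k\ge s+1}\gamma_k^q$. For $2^{s-1}<R<2^s$, the quantity in (I${}_p$) is controlled by its values at $2^{s-1}$ and $2^s$ plus a constant, because $\Gamma\lesssim1/\rho$ on the domain of integration. Thus (I${}_p$) says exactly that $(\gamma_k)$ is tame, and Theorem \ref{test} applies.

It remains to compare (AS) and (DUE). On a doubling manifold, (DUE) is equivalent to the relative Faber--Krahn inequality \cite{Gr}: for some $\varepsilon>0$,
$$\lambda_1^D(U)\gtrsim R^{-2}\big(\vol B(x,R)/\vol U\big)^{\varepsilon}\quad\text{for all open }U\subset B(x,R).$$
This inequality contains (AS). Under (QD) it is enough to check it on the balls $B_k$ (see \cite[\S2.5]{Ca}).

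Assume (AS), and let $R=2^k$ and $U\subset B_k$. By doubling, there are constants $C$ and $D$ with the following property: if $s=CR(\vol U/V(R))^{1/D}$ is at most $R$, then every ball of radius $s$ centered in $B_k$ has volume at least $2\vol U$. If $s\ge R/100$, then (AS) gives the result. Otherwise, let $u\in\cC_0^\infty(U)$. It vanishes on half of each such ball, so the Poincar\'e inequality on admissible balls gives $\int_{\{\rho\ge10s\}}u^2\lesssim s^2\|du\|_2^2$. Lemma \ref{hole} i) gives $\int_{\{\rho<10s\}}u^2\lesssim(s/R)^{2\delta}R^2\|du\|_2^2$. This is the Faber--Krahn inequality with $\varepsilon=2\delta/D$.\qed

\subsection{Proof of Corollary \ref{B}} The first assertion is part of Theorem \ref{A}. For ii), let $\beta=(1-a)p<\nu$. The quantity in (I${}_p$) is at most a constant times
$$\int_{B(o,R)}\rho^{-\beta}\ \cdot\ \left(\int_{2R}^\infty\Big(\frac{t^\beta}{V(t)}\Big)^{q-1}\frac{dt}t\right)^{p-1}.$$
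By (RD${}_\nu$), the two factors are $\lesssim V(R)R^{-\beta}$ and $\lesssim R^\beta/V(R)$. For iii), insert $\Gamma(x,t)\ge|dh(x)|/\sup_{B(o,t)}|h|$ in (I${}_p$).\qed

\section{Connected sums}
\subsection{Setting} We place ourselves under the hypotheses of Theorem \ref{D}. We write $M\setminus K=\bigsqcup E_i$, where $K$ is compact and $E_i=M_i\setminus K_i$. After enlarging $K$, we may assume that $K_i$ is a large closed ball centered at $o_i$ and that the identification extends to a neighborhood of $\overline{E_i}$. On $E_i$ the distances to $o$ and to $o_i$ differ by a bounded amount, and $v\simeq V_i(\rho)$. So $M$ satisfies (QD) and (BC).

Let $\eta_i\colon M_i\to[0,1]$ be smooth, supported in $E_i$, and equal to $1$ outside a compact set. We also view it as a function on $M$. Let $\Omega\subset M$ be a fixed ball centered at $o$ that contains $K$ and all the $\supp d\eta_i$, and outside which $\sum\eta_i=1$. Let $\Omega_i\subset M_i$ be a fixed ball centered at $o_i$ that contains $\supp(1-\eta_i)$. In what follows $t$ is large, and
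$$D_t=K\cup\bigcup_i\big(E_i\cap B(o_i,t)\big).$$

The manifold $M$ satisfies (AS). Indeed, let $u\in\cC_0^\infty(D_t)$. By the Poincar\'e inequality on $\Omega$, the function $u_i=\eta_i(u-u_\Omega)+u_\Omega\in\cC_0^\infty(B(o_i,t))$ satisfies $\|du_i\|_2\lesssim\|du\|_2$. So $\|u_i\|_2\lesssim t\|du\|_2$. This controls $u$ outside $\Omega$, and also $u_\Omega$, hence $u$ on $\Omega$. Theorem \ref{test} therefore applies to $M$.

On $M$ and on each $M_i$ we use the functions
$$\sigma=\rho/v\qquad\text{and}\qquad\epsilon=v^{-1/2}.$$
Since $V_i(2^k)$ grows geometrically and $p>2$, we have $\epsilon\in L^p$.

\subsection{Gradient and flux}
\begin{lem}\label{flux} Let $u$ be harmonic on $W_x$, and assume that $\int_{W_x\cap\{a<u<b\}}|du|^2\le\Phi\,(b-a)$ for all $a<b$. Then $|du(x)|\lesssim\Phi\,\sigma(x)$.
\end{lem}
\begin{proof} We may assume $du(x)\ne0$. Let $s_0=\rho(x)/200$. Let $y$ maximize $(s_0-d(x,y))^{n-1}|du(y)|$ over $B(x,s_0)$, and put $s=(s_0-d(x,y))/2$. On $B(y,s)$ we have $|du|\le2^{n-1}|du(y)|$, so the oscillation of $u$ there is $\lesssim s|du(y)|$. By \eqref{mv},
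$$|du(y)|^2\lesssim\frac{\Phi\,s\,|du(y)|}{\vol B(y,s)}\lesssim\frac{\Phi\,s^{1-n}\rho(x)^n}{v(x)}\,|du(y)|.$$
We conclude since $s_0^{n-1}|du(x)|\le(2s)^{n-1}|du(y)|$.
\end{proof}

\begin{lem}\label{pot} Let $u\in W_0^{1,2}(D_t)$, and assume that $F=\Delta u$ is smooth and supported in a fixed compact set. Then on $D_{t/2}$,
$$|du|\lesssim\Big|\int F\,\Big|\,\sigma+\|F\|_\infty\,\epsilon.$$
The same holds on $M_i$, with $B(o_i,t)$ in place of $D_t$.
\end{lem}
\begin{proof} Assume first that $\int F=0$. Then $\|du\|_2^2=\int F(u-c)$ for every constant $c$. The Poincar\'e inequality on a fixed ball gives $\|du\|_2\lesssim\|F\|_\infty$. The pointwise bound at $x$ follows from \eqref{mv} if $W_x$ misses $\supp F$. The other points $x$ lie in a fixed compact set, where we use interior elliptic estimates.

In general, fix two smooth probability densities with compact supports, so far apart that no $W_x$ meets both. Given $x$, let $\theta$ be one whose support misses $W_x$, and let $w\in W_0^{1,2}(D_t)$ solve $\Delta w=\theta$. Testing this equation with truncations of $w$ gives $\int_{\{a<w<b\}}|dw|^2\le b-a$. So $|dw(x)|\lesssim\sigma(x)$ by Lemma \ref{flux}. The first case applies to $u-(\int F)w$.
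\end{proof}

Let $h\in W^{1,2}(D_t)$ be harmonic. Its flux through $E_j$ is $\Phi_j(h)=\int\langle dh,d\eta_j\rangle$. The flux does not change if we add an element of $W^{1,2}_0(D_t)$ to $\eta_j$, and $\sum_j\Phi_j(h)=0$. Let $h^j$ be the harmonic function on $B(o_j,t)\subset M_j$ such that $h^j-\eta_jh\in W_0^{1,2}(B(o_j,t))$. We apply Lemma \ref{pot} on $M_j$ to $\eta_j(h-h(o))+h(o)-h^j$, whose Laplacian has integral $-\Phi_j(h)$. This gives
\begin{equation}\label{T1}
|dh^j-\eta_j\,dh|\lesssim|\Phi_j(h)|\,\sigma+\epsilon\,\sup_\Omega|dh|\quad\text{on }B(o_j,t/2).
\end{equation}

\subsection{The harmonic measures of the ends} Let $\cF_i(t)$ be the set of harmonic functions $h$ on $D_t$ such that $h-\eta_if\in W_0^{1,2}(D_t)$ for some $f\in\cC^\infty(M_i)$ with $|f|\le1$. Let $\omega_i=\omega_{i,t}$ be the one given by $f=1$. By the maximum principle, $|h|\le\omega_i\le1$ and $|h^i|\le1$ for $h\in\cF_i(t)$.
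\begin{lem}\label{om} With $c_{ij}=c_{ij}(t)$, we have:
\begin{enumerate}[i)]
\item $\|\omega_i\|_p^p\lesssim V_i(t)$;
\item $|\Phi_j(\omega_i)|\simeq c_{ij}$, and $|\Phi_i(h)|\lesssim c_{ii}$ for $h\in\cF_i(t)$;
\item $|d\omega_i|\lesssim\sum_jc_{ij}\un_{E_j}\sigma+c_{ii}\epsilon$ on $D_{t/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a Lipschitz function $0\le\xi\le1$ supported in $E_i$, equal to $1$ near $E_i\cap\partial D_t$, with $|d\xi|\lesssim1/t$. Then $\omega_i-\xi\in W_0^{1,2}(D_t)$ has energy at most $\int_{D_t}|d\xi|^2\lesssim V_i(t)/t^2$. By (AS), $\|\omega_i\|_2^2\lesssim V_i(t)$, and i) follows.

Let $\zeta_j$, $\mu_j$ and $\capa_j$ be the equilibrium potential, the equilibrium measure and the capacity of $K_j$ in $B(o_j,t)$. Thus $\Delta\zeta_j=\mu_j$, and $\mu_j\ge0$ has mass $\capa_j$ and is carried by $\partial K_j$. We have the classical estimate $\capa_j\simeq1/H_j(t)$. For the upper bound, use a radial test function whose drop across the $m$-th dyadic annulus is proportional to $4^m/V_j(2^m)$. For the lower bound, follow a chain of balls $W_\alpha$ along a ray from $o_j$ until it has left $B(o_j,t)$. The Poincar\'e inequality gives
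$$1\lesssim\sum_\alpha\rho_\alpha v_\alpha^{-1/2}\|d\zeta_j\|_{L^2(4W_\alpha)}\lesssim H_j(t)^{1/2}\|d\zeta_j\|_2.$$

Suppose that $h$ has a constant boundary value $a$ on $E_j\cap\partial D_t$. Replacing $\eta_j$ by $\un_{E_j}(1-\zeta_j)$, we get
$$\Phi_j(h)=\int_{E_j}\langle d(a-h),d\zeta_j\rangle=\int(a-h)\,d\mu_j .$$
Now take $h=\omega_i$, sum over $j$, and use the Harnack inequality on $K$. We get
$$\capa_i=\sum_j\int\omega_i\,d\mu_j\simeq\omega_i(o)\sum_j\capa_j.$$
So for $j\ne i$ we have $-\Phi_j(\omega_i)\simeq\omega_i(o)\capa_j\simeq c_{ij}$, and $|\Phi_j(h)|\le|\Phi_j(\omega_i)|$ for $h\in\cF_i(t)$. Since the fluxes add up to zero, ii) follows.

For $0\le a<b\le1$, the function $\min((\omega_i-a)_+,b-a)$ has the same boundary values as $(b-a)\eta_i$. Hence $\int_{\{a<\omega_i<b\}}|d\omega_i|^2=(b-a)\Phi_i(\omega_i)$. By Lemma \ref{flux}, $\sup_\Omega|d\omega_i|\lesssim c_{ii}$. The functions $(\omega_i)^j$ are constant, so iii) follows from \eqref{T1}.
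\end{proof}

Let $h\in\cF_i(t)$ and $a=h^i(o_i)$. The function $h-a\omega_i-\eta_i(h^i-a)$ belongs to $W^{1,2}_0(D_t)$. Its Laplacian has integral $\int\langle dh^i,d\eta_i\rangle$, which vanishes because $1-\eta_i$ has compact support in $B(o_i,t)$. So Lemmas \ref{pot} and \ref{om} give, on $D_{t/2}$,
\begin{equation}\label{T2}
|dh-\eta_i\,dh^i|\lesssim\sum_jc_{ij}\un_{E_j}\sigma+\Big(c_{ii}+\sup_{\Omega_i}|dh^i|\Big)\epsilon .
\end{equation}

\subsection{Proof of Theorem \ref{D}} Let $\tau_{i,k}=2^kV_i(2^k)^{-1/p}$. We consider three families of sequences, indexed by large $k$:
\begin{gather*}
F_{i,k}=\tau_{i,k}\sup_{h\in\cF_i(2^k)}|dh|\ \text{ on }M,\qquad F'_{i,k}=\tau_{i,k}\sup_{h\in\cF_i(2^k)}|dh^i|\ \text{ on }M_i,\\
F''_{ij,k}=\tau_{i,k}\,c_{ij}(2^k)\,\un_{E_j}\sigma .
\end{gather*}
Each of the three conditions in the theorem is the tameness of one family.

By Lemma \ref{om} i), $F_{i,k}\lesssim\gamma_{k-1}$. If $h$ is harmonic on $B_{k+2}$ and $[h]_{k+2}\le1$, then $|h|\lesssim\tau_{i,k}$ near $E_i\cap\partial D_{2^k}$. Splitting its boundary values gives $\gamma_{k+2}\lesssim\sum_iF_{i,k}$. So (R${}_p$) holds on $M$ if and only if all the $(F_{i,k})_k$ are tame.

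If $\Gamma_i$ is the function $\Gamma$ of $M_i$, then $\Gamma_i(\cdot,2^{k+1})\le F'_{i,k}/\tau_{i,k}\le\Gamma_i(\cdot,2^k)$. By \eqref{gG}, (R${}_p$) holds on $M_i$ if and only if $(F'_{i,k})_k$ is tame.

For $m\ge m_0$, with $m_0$ fixed and large, we have
\begin{equation}\label{sig}\|\sigma\|_{L^p(A_m\cap E_j)}\simeq2^mV_j(2^m)^{-1/q}.\end{equation}
Moreover $V_i(2t)\simeq V_i(t)$ and $H_i(2t)\simeq H_i(t)$. So (V${}_p$) holds if and only if all the $(F''_{ij,k})_k$ are tame.

We need two more remarks. First, if $b\in\ell^q$, then $(b_k\epsilon)_k$ is tame. Second, if $(F_{i,k})_k$ is tame, then $(\sup_\Omega F_{i,k})_k\in\ell^q$. Indeed \eqref{mv} bounds this supremum by the integral of $F_{i,k}$ over a fixed ball, and Minkowski's inequality applies. The same holds for $F'_{i,k}$ and $\Omega_i$.

Assume (V${}_p$), and (R${}_p$) on each $M_i$. Then $(\tau_{i,k}c_{ii}(2^k))_k\in\ell^q$, and \eqref{T2} shows that each $(F_{i,k})_k$ is tame. So (R${}_p$) holds on $M$.

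Conversely, assume (R${}_p$) on $M$. Let $L$ be large, $m_0\le m\le s$ and $k\ge s+L$. Computing $\Phi_j(\omega_{i,2^k})$ with $\un_{E_j}(1-\chi_{m-1})$ in place of $\eta_j$, we get
$$\tau_{i,k}\,c_{ij}(2^k)\lesssim2^{-m}\int_{A_m\cap E_j}F_{i,k}.$$
By \eqref{sig} and the inequalities of Minkowski and H\"older,
$$\|\sigma\|_{L^p(A_m\cap E_j)}\Big(\sum_{k\ge s+L}\big(\tau_{i,k}c_{ij}(2^k)\big)^q\Big)^{1/q}\lesssim\Big\|\Big(\sum_{k\ge s+L}F_{i,k}^q\Big)^{1/q}\Big\|_{L^p(A_m)}.$$
Summing the $p$-th powers over $m$ shows that $(F''_{ij,k})_k$ is tame, so (V${}_p$) holds. Then \eqref{T1} with $j=i$, together with Lemma \ref{om} ii), shows that $(F'_{i,k})_k$ is tame. So (R${}_p$) holds on $M_i$.\qed

\subsection{Proof of Corollary \ref{E}} In case i), $c_{ij}\simeq1$. The function $t/V_j(t)$ is bounded and integrable on $[1,\infty)$, so the first factor in (V${}_p$) is $\simeq1$. The assertion follows.

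In case ii), $c_{mm}\simeq1/H_m$ for $m<N$. For any $i,j$ and $m=\min(i,j,N-1)$, we have $c_{ij}\lesssim1/H_m$ and $V_i,V_j\gtrsim V_m$. So only the pairs $(m,m)$ with $m<N$ matter. Let $\nu=\nu_m$.
\begin{itemize}
\item If $\nu>2$, then $H_m\simeq1$ and the condition is $p<\nu$, as in i).
\item If $\nu=2$, then $H_m\simeq\log t$ and the second integral diverges.
\item If $\nu<2$, then $H_m\simeq t^{2-\nu}$ and the second integrand is $\simeq t^{\nu-q-1}$. So we need $\nu<q$. In that case the two factors are $\simeq R^{p-\nu(p-1)}$ and $\simeq R^{\nu(p-1)-p}$, and their product is bounded.\qed
\end{itemize}

\begin{rem}\label{onescale} On $\R^n\#\R^n$ with $p=n\ge3$, we have $\tau_{i,k}\simeq1$, and \eqref{T2} gives $F_{i,k}\lesssim2^{-k}+\sigma+\epsilon$. So $\|\gamma_k\|_{L^n(B_{k-1})}$ is bounded. Thus (H${}_n$) holds for sequences with only one term, although (R${}_n$) fails.
\end{rem}

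\section{Examples}
\subsection{Euclidean growth without (AS)} Let $n\ge3$, and choose radii $1\le s_i\le R_i$ such that $R_i/s_i$ and $s_{i+1}/R_i$ are large and tend to infinity. At distance $s_i$ from the origin of $\R^n$, attach a round sphere of radius $R_i$ by a neck of size $\simeq s_i$ and curvature $O(s_i^{-2})$. The resulting manifold has one end, satisfies (QD) and (VC), and has $V(R)\simeq R^n$. A function equal to $1$ on the $i$-th sphere and cut off in its neck gives
$$\lambda_1^D(B(o,4R_i))\lesssim s_i^{n-2}R_i^{-n}=o(R_i^{-2}).$$
By Theorem \ref{A}, (R${}_p$) fails for every $p>2$. So the hypothesis (RCE) of \cite[Theorem A]{Ca} cannot simply be deleted; (AS) is its exact replacement.

\subsection{Ends that open faster than cones}
\begin{prop}\label{bar} Assume (QD), and assume that some smooth positive function $w$ satisfies $w\lesssim\rho^{2-\nu}$ and $\Delta w\gtrsim\rho^{-\nu}$. Then (R${}_p$) holds for $2<p<\nu$.
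\end{prop}
\begin{proof} For $u\in\cC_0^\infty(M)$ we have $\int|du|^2\ge\int u^2\,\Delta w/w\gtrsim\int u^2\rho^{-2}$, so (AS) holds. Let $h$ be harmonic on $B_k$, and put $u=|h|^p$ and $\chi=\chi_{k-1}$. Since $\Delta u\le0$, Lemma \ref{ell} gives
$$\int\chi u\rho^{-\nu}\lesssim\int w\,\Delta(\chi u)\le\int w\,\big(u\Delta\chi-2\langle d\chi,du\rangle\big)\lesssim2^{-k\nu}\int_{B_k}u .$$
By Lemma \ref{ell} again, $\|dh\|_{L^p(A_j)}\lesssim2^{-(k-j)(\nu/p-1)}[h]_k$ for $j<k$. So (H${}_p$) holds.
\end{proof}

Suppose that, outside a compact set, $M$ is $([1,\infty)\times\Sigma,\,dr^2+r^{2\gamma}g_\Sigma)$, where $\Sigma$ is any closed manifold and $\gamma>1$. Then (QD) holds and (VC) fails. \emph{In this case (R${}_p$) holds if and only if $p<\nu_0:=(n-1)\gamma+1$.}

Indeed, for $2<\nu<\nu_0$ we have $\Delta r^{2-\nu}=(\nu-2)(\nu_0-\nu)r^{-\nu}$. So $M$ has a Green operator $G$, and by the maximum principle $G\theta=O(r^{2-\nu})$ for $\theta\in\cC_0^\infty(M)$. Adding a suitable $G\theta$, $\theta\ge0$, to a positive extension of $r^{2-\nu}$ gives the function $w$ of Proposition \ref{bar}.

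Conversely, extend a non-constant smooth function on $\Sigma$ to a function $f$ on $M$ that does not depend on $r$ at infinity. Then $|\Delta f|\lesssim\rho^{-2\gamma}$. Taking $\nu\le2\gamma$, we get $|G\Delta f|\lesssim w$. So $h=f-G\Delta f$ is a non-constant bounded harmonic function. Applying (H${}_p$) to $h_k=a_kh$ for large $k$ gives $|\sum a_k|^p\lesssim\sum2^{k(\nu_0-p)}|a_k|^p$, which forces $p<\nu_0$.

\subsection{Sums of manifolds with non-negative Ricci curvature} If each $M_i$ has $\ricci\ge0$, then it satisfies (VC), (AS), and (R${}_p$) for all $p$. So the range on $M$ is given by (V${}_p$) alone. Rotationally symmetric metrics with a concave warping function provide the following cases.
\begin{itemize}
\item[$\star$] If $2<p_0<n$ and $V_1\simeq V_2\simeq(t\log t)^{p_0}$ at infinity, then (R${}_p$) holds if and only if $p\le p_0$. So the range need not be open, even under the hypotheses of Theorem \ref{carron}.
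\item[$\star$] For two ends $dr^2+r^{2\gamma}g_{\mathbb S^{n-1}}$ with $0<(n-1)\gamma<1$, (R${}_p$) holds if and only if $p<1+\frac1{(n-1)\gamma}$. This agrees with the one-dimensional model of \cite{HS1}. It shows that the second assertion of \cite[Theorem 1.4]{Ca} needs the restriction $(n-1)\gamma\ge1$.
\item[$\star$] If $n\ge3$ and $M$ has two ends, one Euclidean and one a half cylinder $[0,\infty)\times\mathbb S^{n-1}$, then (R${}_p$) holds for all $p$. This manifold is non-parabolic, and it is $p$-parabolic for $p\ge n$. So the conclusion of \cite[Theorem C]{Ca} should be read as ``only one \emph{non-parabolic} end''. The bounded harmonic function built in its proof is constant here.
\end{itemize}

\section{Some perspectives}
\subsection{Unbounded covering numbers} Under (QD) alone, our criterion (E${}_p$) is necessary and sufficient, but it is not a scalar test. The reduction to a scalar test uses (BC) in Lemma \ref{sep}. We do not know whether (K${}_p$) implies (H${}_p$) without (BC).
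\subsection{Gluing without curvature bounds} Condition (V${}_p$) involves only volumes. It is natural to ask whether Theorem \ref{D} remains true when the $M_i$ are only assumed to be doubling and to satisfy the scale invariant Poincar\'e inequality.

\end{document}
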